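# Colonel Blotto Games with Favoritism: Pre-allocations Make Equilibrium Existence Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Colonel Blotto game with favoritism, two players split fixed budgets over battlefields where one of them may already hold resources. Equilibria of this game are known only in special cases. We prove that no effective general characterization exists: *it is undecidable whether the game has a Nash equilibrium, and whether it has a value*. This holds with a fixed number of battlefields, equally effective resources and equal splitting of ties. More precisely, we construct a game in which every parameter is a fixed rational number except one pre-allocation, and which has an equilibrium if and only if this pre-allocation reaches an uncomputable threshold. The least pre-allocation that secures a given payoff can also be uncomputable, under every tie-breaking rule. The proof shows that the two budget constraints can enforce any finite system of linear inequalities between shifted and dilated distribution functions. Finally, the payoffs that the players can guarantee are computable to any precision, so the existence of a value is exactly as hard to decide as the halting problem.

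## 1 Introduction

The *Colonel Blotto game* (Borel, 1921) is a basic model of competition under budget constraints. Two players simultaneously divide their resources among $n$ battlefields, and each battlefield goes to the player who spent more on it. The model is used in military planning, security, elections and advertising.

In these applications, one side often starts ahead. Vu and Loiseau (2021) model this by the *Colonel Blotto game with favoritism* (F-CB). Player A wins battlefield $i$ with $x_i$ against $y_i$ when $x_i>q_iy_i-p_i$, where $p_i$ is a *pre-allocation* and $q_i$ measures the relative *effectiveness* of resources. Their goal is to characterize and compute the Nash equilibria. They solve the relaxation in which budgets hold in expectation, and deduce exact equilibria in special cases and approximate equilibria for large $n$. The general case remained open.

Some instances have no equilibrium, since the game without a value of Sion and Wolfe (1957) is an F-CB game with two battlefields. One could still hope for an answer of the usual kind: a list of parameter regimes, each with a formula for the payoffs or a proof of non-existence. We show that no such list can be effective, even when $q_i=1$ for all $i$. Our contributions are as follows.

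1. We introduce finite systems of constraints on univariate distributions, and build one whose behavior changes at an uncomputable value of a single parameter (Theorem 3.1).
2. We show that every such system is realized by an F-CB game with pre-allocations only (Theorem 4.1).
3. We deduce our main result (Theorem 5.1). There are a fixed game, an integer $\bar p$ and an uncomputable number $\omega\in(0,1)$ such that, for $p_1\in[\bar p,\bar p+1]$, **the game has a Nash equilibrium if $p_1\ge\bar p+\omega$ and has no value otherwise.** Theorem 5.2 gives a similar threshold for guaranteed payoffs, including under the tie-breaking rules for which a value always exists.
4. We show that guaranteed payoffs can always be approximated (Proposition 6.1), which determines the exact degree of unsolvability of the existence of a value.

**Related Work.** The classical game ($p_i=0$, $q_i=1$) has been solved for two battlefields (Gross and Wagner, 1950; Macdonell and Mastronardi, 2015) and for equal battlefield values (Roberson, 2006). Perchet, Rigollet and Le Gouic (2024) determine when the marginals of the relaxed game (Kovenock and Roberson, 2021) can be coupled into feasible strategies, using joint mixability (Wang and Wang, 2016). Bichler and Ghosh (2026a) prove that the classical game with equally split ties always has a value, and give a fully polynomial approximation scheme for it. With pre-allocations, the closest works are those of Vu and Loiseau (2021) and of Sion and Wolfe (1957), whose example is studied further by Aspect and Ewerhart (2026).

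Recent hardness results establish PPAD-hardness for discrete Blotto games that are not constant-sum or have more than two players (Pollatos and Kontogiannis, 2026; Bichler and Ghosh, 2026b). Those games are finite, so they always have equilibria. Undecidability is known for models with an unbounded horizon (Madani, Hanks and Condon, 2003; Ummels and Wojtczak, 2011). We know of no earlier undecidability result for a Blotto game. The game considered here is one-shot, two-player and constant-sum.

Several ingredients of our proof are borrowed. Encoding Diophantine equations in matrix products comes from the theory of weighted automata (Salomaa and Soittola, 1978). We store these products in the solution of a two-scale equation, of the type studied by Daubechies and Lagarias (1991). The number $\omega$ is a variant of Specker's (1949). Absence of a value arises by the mechanism of Sion and Wolfe: one player needs an arbitrarily small but positive margin. The new step is Theorem 4.1.

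**Notation.** A *law* is a probability measure on $\mathbb R$. For a law $\mu$ we write $\bar\mu(t)=\mu([t,\infty))$. The point mass at $a$ is $\delta_a$, and $H$ is the distribution function of $\delta_0$. We let $\mathbb N=\{0,1,\dots\}$. Constants in $O(\varepsilon)$ depend only on the system or game under consideration, including its tie-breaking rule. A real number is *computable* if an algorithm approximates it to any requested precision.

**Outline of the Paper.** Section 2 defines the games and the systems. Section 3 constructs the system with an uncomputable threshold, and Section 4 turns systems into games. Section 5 derives the results on equilibria, Section 6 treats approximation, and Section 7 concludes. The longer proofs are in Appendices A and B.

## 2 Games Formulations

### 2.1 The Colonel Blotto Game with Favoritism

**Definition 2.1 (The F-CB game).** The parameters are budgets $X^A,X^B>0$, a tie-breaking parameter $\alpha\in[0,1]$, and numbers $w_i>0$, $p_i\in\mathbb R$, $q_i>0$ for $i=1,\dots,n$. Player A chooses $\mathbf x\in\mathbb R^n_{\ge0}$ with $\sum_i x_i\le X^A$. Player B chooses $\mathbf y\in\mathbb R^n_{\ge0}$ with $\sum_i y_i\le X^B$. With $W=\sum_iw_i$, the payoffs are
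$$\Pi^A(\mathbf x,\mathbf y)=\sum_i w_i\big(\mathbf 1\{x_i>q_iy_i-p_i\}+\alpha\mathbf 1\{x_i=q_iy_i-p_i\}\big),\qquad \Pi^B=W-\Pi^A.$$

Mixed strategies are Borel probability measures on pure strategies. The *lower* and *upper values* are
$$\underline v=\sup_{\sigma^A}\inf_{\mathbf y}\Pi^A(\sigma^A,\mathbf y),\qquad \overline v=\inf_{\sigma^B}\sup_{\mathbf x}\Pi^A(\mathbf x,\sigma^B).$$
Always $\underline v\le\overline v$, and the game *has a value* if they are equal. An $\varepsilon$-equilibrium can exist only if $\overline v-\underline v\le2\varepsilon$. In particular, a game with a Nash equilibrium has a value.

We call an F-CB game a *pre-allocation game* if $q_i=1$ and $0\le p_i\le X^B$ for all $i$, $X^A<X^B$, and
$$\sum_i(X^B-p_i)\ge X^A,\qquad \sum_i(X^A+p_i)\ge X^B.\tag{1}$$
Such games satisfy both non-triviality assumptions of Vu and Loiseau (2021).

### 2.2 Systems of Univariate Distributions

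**Definition 2.2 (System).** A *system* has a finite set of variables $v$, a *ceiling* $e_v\in[0,1]$ for each variable, and a *target* variable $g$. The unknowns are the distribution functions $F_v$ of random variables $X_v\in[0,e_v]$. There are finitely many constraints, of two kinds.

- **(L)** $c_0+\sum_k c_kF_{v_k}(t-b_k)\ge0$ for all $t\in[l,r)$. Here the $c_k$ are integers, and the $b_k$ and $l<r$ are rational.
- **(D)** $F_{v'}(t)=F_v(t/2)$ for all $t\in\mathbb R$. We then say that $v$ is *doubled*.

**Definition 2.3 (Solutions).** A *solution* satisfies all constraints and has $F_v$ concave on $[0,\infty)$ for every doubled $v$. An *$\varepsilon$-solution* satisfies each (L) with $-\varepsilon$ on the right-hand side, and each (D) in the form $\int|F_{v'}(t)-F_v(t/2)|\,dt\le\varepsilon$. It need not satisfy the concavity condition.

## 3 A System with an Uncomputable Threshold

**Theorem 3.1.** There are an uncomputable $\omega\in(0,1)$ and a system $\mathcal S_\theta$, in which one ceiling equals $\theta\in[0,1]$ and all others equal $1$, with the following properties.

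1. For every $\theta$, the system has a solution.
2. If $\theta\ge\omega$, it has a solution with $X_g=1$ almost surely.
3. If $\theta<\omega$, every $\varepsilon$-solution has $F_g(0)\ge1-O(\varepsilon)$.

We give the construction here and the proof in Appendix A.

### 3.1 The Threshold

Let $\chi_r=1$ if the $r$-th Turing machine halts on empty input, and $\chi_r=0$ otherwise. Number the binary strings bijectively by $\mathrm{code}(\emptyset)=0$ and $\mathrm{code}(bz)=2\,\mathrm{code}(z)+b+1$ for a bit $b$. Let $D\subset\mathbb N$ be the set of codes of binary strings $z$ that are lexicographically at most $\chi_1\cdots\chi_{|z|}$.

As halting machines are enumerated, the current guess for $\chi_1\cdots\chi_r$ only increases and is eventually correct. Hence $D$ is recursively enumerable. By the Davis–Putnam–Robinson–Matiyasevich theorem (Matiyasevich, 1970), there is therefore an integer polynomial $P$ such that
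$$\xi_0\in D\iff P(\xi_0,\xi_1,\dots,\xi_m)=0\ \text{ for some }\xi_1,\dots,\xi_m\in\mathbb N.$$
Add unused variables so that $N:=m+3$ is a power of two, say $N=2^J$. Define
$$\omega=\sum_{r\ge1}(N-2+\chi_r)N^{-r}.\tag{2}$$
The digits of $\omega$ form an uncomputable sequence, so $\omega$ is irrational and uncomputable.

A *word* is a finite string $z$ over the digits $1,\dots,N-1$. The digits $N-2$ and $N-1$ stand for the bits $0$ and $1$. Let $\xi_0(z)$ be the code of the longest prefix of $z$ made of these two digits. For $1\le a\le m$, let $\xi_a(z)$ count the occurrences of $a$ in $z$. Writing $0.z$ for the base-$N$ fraction with digits $z$, put
$$I_z=\big[\,0.z,\ 0.z+N^{-|z|-1}\big).$$
This is the set of numbers whose expansion begins with $z0$, so the intervals $I_z$ are pairwise disjoint.

**Lemma 3.2.** If $P(\boldsymbol\xi(z))=0$, then $I_z\subset[0,\omega)$. For every $\theta<\omega$, some word $z$ has $P(\boldsymbol\xi(z))=0$ and $I_z\subset[\theta,1)$.

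### 3.2 The System

Prepending a digit $a$ to $z$ changes $\boldsymbol\xi(z)$ by an integer affine map. If $a\le m$, it resets $\xi_0$ to $0$ and adds $1$ to $\xi_a$. Otherwise it replaces $\xi_0$ by $2\xi_0+a-m$.

Let $\langle\boldsymbol\xi\rangle\in\mathbb Z^\Delta$ list all monomials in $\boldsymbol\xi$ of degree at most $2\deg P$, starting with the constant one. Affine substitutions act linearly on this list. Hence there are integer matrices $M_a$ and an integer row vector $\mathbf c$ with
$$\langle\boldsymbol\xi(\emptyset)\rangle=(1,0,\dots,0)^{\top},\quad \langle\boldsymbol\xi(az)\rangle=M_a\langle\boldsymbol\xi(z)\rangle,\quad \mathbf c\langle\boldsymbol\xi\rangle=P(\boldsymbol\xi)^2-1.\tag{3}$$
Let $\Lambda=2N^2\max_a\|M_a\|_\infty$, where the norm is the largest absolute row sum.

The variables of $\mathcal S_\theta$ are the target $g$, a variable $\Theta$ with ceiling $\theta$, and the pairs $(k,j)$ with $0\le k\le\Delta$ and $0\le j\le J$. Define vector functions $\Psi,\Phi$ by
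$$\Psi_k=F_{k,0}-F_{0,0},\qquad \Phi_k=F_{k,J}-F_{0,J}\qquad(1\le k\le\Delta).$$
The constraints are the following, where an equation on an interval stands for two constraints of type (L).

- **(S1)** $F_{k,j+1}(t)=F_{k,j}(t/2)$ for all $k$ and $j<J$.
- **(S2)** $\Lambda\Phi(t)=M_a\Psi(t-a/N)$ on $[a/N,(a+1)/N)$, for $1\le a\le N-1$.
- **(S3)** $\Phi_1(t)\ge0$, and $\Phi_k(t)=0$ for $k\ge2$, on $[0,1/N)$.
- **(S4)** $\mathbf c\,\Phi(t)+\|\mathbf c\|_1(1-F_\Theta(t))\ge0$ on $[0,1)$.
- **(S5)** $100N^6\,\Phi_1(t)\ge1-F_g(t)$ on $[\frac1{3N},\frac2{3N})$.
- **(S6)** $F_g(t)\ge F_g(t+\frac12)$ on $[0,\frac14)$.

Intuitively, (S1)–(S3) copy a nonnegative seed from $[0,1/N)$ onto every $I_z$, where $\mathbf c\,\Phi$ becomes a positive multiple of the seed times $P(\boldsymbol\xi(z))^2-1$. If a root of $P$ is stored to the right of $\theta$, then (S4) forces the seed to vanish. In that case (S5) and (S6) force $X_g=0$.

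## 4 Realizing Systems in the Colonel Blotto Game with Favoritism

**Theorem 4.1.** For every system there are a pre-allocation game and a rational number $v_0$ such that the following hold for every $\alpha\in[\frac12,1]$.

1. $\overline v\le v_0$, with equality if the system has a solution.
2. If the system has a solution with $F_g(0)=0$, the game has a Nash equilibrium in which A's payoff is $v_0$.
3. If $\underline v\ge v_0$, the system has an $\varepsilon$-solution for every $\varepsilon>0$. If moreover $\alpha<1$, it can be chosen with $F_g(0)\le\varepsilon$.

Each variable $v$ has its own battlefield, whose pre-allocation is $e_v$ plus an integer. All other parameters, and $v_0$, are rational and independent of the ceilings. The values $w_i$ and the budgets are integers.

The proof is in Appendix B. We first rewrite the system in terms of what the two budgets can express, and then build the game.

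### 4.1 Schemes

**Definition 4.2 (Scheme).** A *scheme* has a finite set $S$ of *slots*, partitioned into triples called *tests*. Each slot $s$ has a ceiling $e_s\in[0,1]$, and one slot $s_*$ is the target. There are also finitely many *mixes*. A mix consists of two or three nonempty lists $\mathcal L_h$ of equal length, whose entries are pairs $(s,b)\in S\times\mathbb Q$.

Given laws $\mu_s$ on $[-4,e_s]$, let $\mu_{\mathcal L}$ be the average, over the entries $(s,b)$ of $\mathcal L$, of $\mu_s$ shifted by $b$. The laws form a *solution* if the following hold.

- **(T)** For each test $\{s_1,s_2,s_3\}$, we have $\sum_h\bar\mu_{s_h}(t_h)\ge1$ whenever $t_1+t_2+t_3\le0$.
- **(M)** For each mix, there are random variables $U_h\sim\mu_{\mathcal L_h}$ with $\sum_hU_h\le0$ almost surely.

They form an *$\varepsilon$-solution* if (T) holds with $1-\varepsilon$ in place of $1$, the three means of each three-list mix sum to at most $\varepsilon$, and each two-list mix satisfies
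$$\mu_{\mathcal L_1}((-\infty,t])\ge\bar\mu_{\mathcal L_2}(-t)-\varepsilon\quad\text{for all }t.\tag{4}$$

**Lemma 4.3.** For every system there is a scheme with the following properties.

- (a) A solution of the system yields a solution of the scheme in which $\mu_{s_*}$ is the law of $-X_g$.
- (b) An $\varepsilon$-solution of the scheme yields an $O(\varepsilon)$-solution of the system with $F_g(0)\le\bar\mu_{s_*}(0)+O(\varepsilon)$.

Each $e_v$ appears as the ceiling of one slot and nowhere else. All other ceilings are $0$ or $1$.

Linear constraints are stochastic dominance relations, which two-list mixes express directly. Doubling is the delicate point, because a game with $q_i=1$ contains no dilation. We obtain it from two opposite inequalities. A test forces $X_{v'}$ to be stochastically at most $2X_v$, and a three-list mix forces $\mathbb EX_{v'}\ge2\,\mathbb EX_v$. Together they give equality in law.

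### 4.2 The Game

**Lemma 4.4.** Given finitely many numbers $d_j\in\{1,2,3\}$, there are positive integers $Z$ and $C_{j,h}$, for $1\le h\le d_j$, with the following property. Nonnegative integers $n_{j,h}$ satisfy $\sum n_{j,h}C_{j,h}=Z$ if and only if, for some $j$, all $n_{j,h}$ equal $1$ and all the remaining ones equal $0$.

Fix a scheme and add an extra slot $s_\circ\notin S$. The *B-groups* are the tests and the singleton $\{s_\circ\}$. The *A-groups*, each made of one to three lists called *sides*, are:

- the mixes;
- the *target group*, with the two one-entry sides $(s_\circ,0)$ and $(s_*,0)$;
- for each $s\in S$, a *ceiling group*, with the single one-entry side $(s,-e_s)$.

Lemma 4.4 for the B-groups gives integers $Z^B$ and $C_s$, one for each slot. For the A-groups it gives integers $Z^A$ and $L_{j,h}$, one for each side $h$ of each group $j$.

**Battlefields.** Each entry $(s,b)$ of a mix or of the target group yields $C_s$ battlefields. The ceiling group of $s$ yields one battlefield, called the *anchor* of $s$. A battlefield $i$ that comes from the entry $(s,b)$ on side $h$ of group $j$ is given
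$$s(i)=s,\qquad b_i=b,\qquad L_i=L_{j,h},\qquad w_i=C_s.$$
The sum of $1/w_i$ over one side of group $j$ is the same for all its sides; call it $\ell_j$. It is the length of the lists, except in a ceiling group, where it is $1/C_s$. Put $\rho=1/\sum_j\ell_j$, so that $0<\rho<1$.

**Budgets and pre-allocations.** Take an integer $R\ge5$ with $|b_i|+4\le R$ for all $i$. Choose integers $K^A>R(Z^A+1)$ and $K^B>(K^AZ^A+R)(Z^B+1)$. Set
$$X^A=K^AZ^A,\qquad X^B=K^BZ^B,\qquad p_i=K^Bw_i-K^AL_i-b_i,\qquad q_i=1.\tag{5}$$
Finally, let $\gamma=Z^B-\rho$ and $v_0=W-\gamma$.

Define the players' *positions* on battlefield $i$ by
$$u_i=x_i-K^AL_i-b_i,\qquad t_i=y_i-K^Bw_i.$$
By (5), A wins battlefield $i$ exactly when $u_i>t_i$, and there is a tie when $u_i=t_i$.

The large terms in (5) make each player choose one group. Player A then defends one battlefield on each side of an A-group, and her budget constraint becomes (M). Player B attacks one battlefield in each slot of a B-group, and (T) says that no such attack earns more than $\gamma$. An all-in attack on $s_\circ$ forces A's position there to be strictly positive, which expresses $X_g>0$.

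## 5 Equilibria Results for the Colonel Blotto Game with Favoritism

### 5.1 Existence of an Equilibrium

**Theorem 5.1.** There are an uncomputable $\omega\in(0,1)$, an integer $\bar p$, a rational $v_0$, and a family of pre-allocation games with the following properties. The number of battlefields, their values, the budgets and $p_2,\dots,p_n$ are fixed and rational, while $p_1=\bar p+\theta$ with $\theta\in[0,1]$. For every $\alpha\in[\frac12,1)$:

1. If $\theta\ge\omega$, the game has a Nash equilibrium, in which A's payoff is $v_0$.
2. If $\theta<\omega$, then $\underline v<\overline v=v_0$. The game thus has no value, and no $\varepsilon$-equilibrium for small $\varepsilon$.

*Proof.* Apply Theorem 4.1 to $\mathcal S_\theta$, and let battlefield $1$ be the one attached to $\Theta$. For $\theta\ge\omega$, combine Theorem 3.1(2) with Theorem 4.1(2).

Let $\theta<\omega$. Theorems 3.1(1) and 4.1(1) give $\overline v=v_0$. If $\underline v\ge v_0$, then Theorem 4.1(3) gives $\varepsilon$-solutions with $F_g(0)\le\varepsilon$ for all $\varepsilon>0$. This contradicts Theorem 3.1(3). ∎

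### 5.2 Guaranteed Payoffs

For $\alpha\in\{0,1\}$ the payoff is semicontinuous, so a value always exists (Glicksberg, 1950). The next result shows that the obstacle remains under these rules.

**Theorem 5.2.** There is a family of games of the same form, with the same $\omega$ and a rational $v_0$, such that for every $\alpha\in[\frac12,1]$ we have $\underline v=v_0$ if $\theta\ge\omega$ and $\underline v<v_0$ if $\theta<\omega$.

*Proof.* Add to $\mathcal S_\theta$ the constraint $-F_g(t)\ge0$ on $[0,\frac12)$, and apply Theorem 4.1. For $\theta\ge\omega$, the solution with $X_g=1$ is still valid, so part (2) applies. For $\theta<\omega$, an $\varepsilon$-solution would satisfy $1-O(\varepsilon)\le F_g(0)\le\varepsilon$. There is none for small $\varepsilon$, so part (3) gives $\underline v<v_0$. ∎

### 5.3 Undecidability

**Corollary 5.3.** For a suitable fixed $n$, consider F-CB games with rational parameters and $q_i=1$ for all $i$.

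1. For each fixed $\alpha\in(0,1)$, it is undecidable whether the game has a Nash equilibrium, and it is undecidable whether it has a value.
2. For each fixed $\alpha\in[0,1]$, it is undecidable whether a given player's maximin payoff is at least a given rational number.

*Proof.* An algorithm for any of these problems would compare rational numbers with $\omega$, and would compute $\omega$ by bisection. Theorems 5.1 and 5.2 give this for $\alpha\ge\frac12$. Exchanging the names of the players replaces $\alpha$ by $1-\alpha$ and $p_i$ by $-p_i$, which covers the other cases. For part (2), each of the two families is used with its own number of battlefields; to have a common $n$, add to the smaller game battlefields with $p_i>X^B$, which only add a constant to A's payoff. ∎

By (2), the rationals below $\omega$ are recursively enumerable, so the rationals above $\omega$ are not. Consequently, for every sound and effectively axiomatized theory, some game in Theorem 5.1 with rational parameters has a Nash equilibrium whose existence the theory cannot prove.

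## 6 Approximation of Guaranteed Payoffs

The results above concern exact answers. Approximate answers can always be computed, by the sampling argument of Althöfer (1994) and Lipton and Young (1994) applied to marginals. Bichler and Ghosh (2026a, 2026b) use related reductions for other Blotto games.

**Proposition 6.1.** There is an algorithm that, given an F-CB game with rational parameters and a rational $\delta>0$, computes $\underline v$ and $\overline v$ to within $\delta W$. For each rational $\alpha\in(0,1)$, deciding whether the game has a value is Turing equivalent to the halting problem.

*Proof.* By symmetry it suffices to treat $\underline v$. Fix an integer $T\ge\ln(4n)/(2\delta^2)$, and draw $T$ independent allocations from any strategy of A. By the Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990), each empirical marginal distribution function differs from the true one by more than $\delta$ in the supremum norm with probability at most $2e^{-2T\delta^2}$. Hence, with positive probability, all $n$ errors are at most $\delta$. The payoff against every $\mathbf y$ then changes by at most $\delta W$.

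So the best payoff $v_T$ guaranteed by a uniform mixture of $T$ allocations satisfies $\underline v-\delta W\le v_T\le\underline v$. The number $v_T$ lies in an explicit finite set of rationals. For rational $c$, the statement $v_T\ge c$ is a first-order sentence over the ordered field of reals, and is decidable (Tarski, 1951). Thus $v_T$ can be computed.

It follows that the games with $\underline v<\overline v$ are recursively enumerable. Conversely, an oracle for the existence of a value computes the digits of $\omega$ by Theorem 5.1, and these digits solve the halting problem. ∎

## 7 Concluding Discussion

We showed that pre-allocations alone make the existence of an equilibrium undecidable in the Colonel Blotto game. Explicit solutions must therefore be confined to restricted classes of parameters, and general algorithms must be approximate.

The construction has limits. The number of battlefields is fixed but very large, and we have not tried to reduce it. The budgets are tuned exactly, so the results do not address generic parameters. For $\alpha\in\{0,1\}$ we proved undecidability of guaranteed payoffs, but not of equilibrium existence. Two further questions remain open: whether asymmetric effectiveness alone causes undecidability, and whether the value of the classical game can be compared exactly with a rational number.

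## References

- I. Althöfer (1994). On sparse approximations to randomized strategies and convex combinations. *Linear Algebra Appl.* 199.
- L. Aspect and C. Ewerhart (2026). Finite approximations of the Sion–Wolfe game. *Math. Oper. Res.*, doi:10.1287/moor.2022.0254.
- M. Bichler and A. Ghosh (2026a). Efficient equilibrium computation in Colonel Blotto games. arXiv:2611.05221.
- M. Bichler and A. Ghosh (2026b). The complexity of discrete Colonel Blotto games. arXiv:2612.00487.
- É. Borel (1921). La théorie du jeu et les équations intégrales à noyau symétrique. *C. R. Acad. Sci.* 173.
- I. Daubechies and J. Lagarias (1991). Two-scale difference equations I. *SIAM J. Math. Anal.* 22.
- I. Glicksberg (1950). Minimax theorem for upper and lower semi-continuous payoffs. RAND RM-478.
- O. Gross and R. Wagner (1950). A continuous Colonel Blotto game. RAND RM-408.
- D. Kovenock and B. Roberson (2021). Generalizations of the General Lotto and Colonel Blotto games. *Econ. Theory* 71.
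- R. Lipton and N. Young (1994). Simple strategies for large zero-sum games with applications to complexity theory. *STOC*.
- S. Macdonell and N. Mastronardi (2015). Waging simple wars. *Econ. Theory* 58.
- O. Madani, S. Hanks and A. Condon (2003). On the undecidability of probabilistic planning and related stochastic optimization problems. *Artif. Intell.* 147.
- P. Massart (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18.
- Y. Matiyasevich (1970). Enumerable sets are Diophantine. *Soviet Math. Dokl.* 11.
- V. Perchet, P. Rigollet and T. Le Gouic (2024). An algorithmic solution to the Blotto game using multimarginal couplings. *Oper. Res.* 72; arXiv:2202.07318.
- V. Pollatos and A. Kontogiannis (2026). The complexity of computing Nash equilibria in Colonel Blotto games. arXiv:2610.05956.
- B. Roberson (2006). The Colonel Blotto game. *Econ. Theory* 29.
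- A. Salomaa and M. Soittola (1978). *Automata-Theoretic Aspects of Formal Power Series*. Springer.
- M. Sion and P. Wolfe (1957). On a game without a value. *Contributions to the Theory of Games III*.
- E. Specker (1949). Nicht konstruktiv beweisbare Sätze der Analysis. *J. Symb. Log.* 14.
- A. Tarski (1951). *A Decision Method for Elementary Algebra and Geometry*. University of California Press.
- M. Ummels and D. Wojtczak (2011). The complexity of Nash equilibria in stochastic multiplayer games. *Log. Methods Comput. Sci.* 7.
- D. Q. Vu and P. Loiseau (2021). Colonel Blotto games with favoritism: competitions with pre-allocations and asymmetric effectiveness. *EC*; arXiv:2106.00617.
- B. Wang and R. Wang (2016). Joint mixability. *Math. Oper. Res.* 41.

## Appendix A Supplementary Materials for Results in Section 3

### A.1 Proof of Lemma 3.2

Write $\omega_r=N-2+\chi_r$ for the digits of $\omega$. Suppose that $P(\boldsymbol\xi(z))=0$, and let $r$ be the length of the longest prefix of $z$ made of bit digits. Since $\xi_0(z)\in D$, this prefix is lexicographically at most $\omega_1\cdots\omega_r$. The next digit of $z0$ is at most $N-3<\omega_{r+1}$. So every number in $I_z$ is smaller than $\omega$.

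Now let $\theta<\omega$, and choose $r$ with $0.\omega_1\cdots\omega_r\ge\theta$. The code $\xi_0$ of $\chi_1\cdots\chi_r$ lies in $D$, so $P$ has a root $(\xi_0,\dots,\xi_m)$. Let $z$ be $\omega_1\cdots\omega_r$ followed by $\xi_a$ copies of the digit $a$, for $a=1,\dots,m$. Then $\boldsymbol\xi(z)$ is this root, and $I_z\subset[\theta,1)$. ∎

### A.2 Proof of Theorem 3.1

In the first two parts we take $X_\Theta=\theta$, let $F_{0,J}(t)=2t-t^2$ on $[0,1]$, and put $F_{k,j}(t)=F_{k,J}(2^{J-j}t)$. Then (S1) holds and $\Psi(t)=\Phi(Nt)$.

**Proof of (1).** Take $F_{k,J}=F_{0,J}$ for all $k$, and $X_g=0$. Then $\Phi=\Psi=0$, all constraints hold, and the doubled variables have concave distribution functions on $[0,\infty)$.

**Proof of (2).** Let $f(t)=\big(t(\frac1N-t)\big)^3$ on $[0,\frac1N]$ and $f=0$ elsewhere. This function is nonnegative and $C^2$, with $|f''|\le2$. On $[\frac1{3N},\frac2{3N}]$ it is at least $(2/(9N^2))^3\ge1/(100N^6)$. Define
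$$\varphi(t)=\sum_z\Lambda^{-|z|}\,\langle\boldsymbol\xi(z)\rangle\,f\big(N^{|z|}(t-0.z)\big).$$
The term of $z$ and its first two derivatives vanish outside $I_z$. By (3) and the choice of $\Lambda$, their coordinates are bounded by $2^{-|z|}$ times the suprema of $|f|$, $|f'|$ and $|f''|$, respectively. The intervals $I_z$ are disjoint, so the series converges in $C^2$. Moreover $|\varphi_k''|\le2$, and $\varphi$ vanishes outside $(0,1)$.

Set $F_{k,J}=F_{0,J}+\varphi_k$ for $k\ge1$. This function is $C^1$ on $[0,\infty)$, has a nonpositive second derivative on $(0,1)$, and equals $1$ on $[1,\infty)$. It is therefore concave and nondecreasing on $[0,\infty)$, and it vanishes at $0$. So all the $F_{k,j}$ are distribution functions of the required kind, and $\Phi=\varphi$. Take $X_g=1$.

On $[a/N,(a+1)/N)$ only words starting with $a$ contribute. By (3), $\Lambda\varphi(t)=M_a\varphi(Nt-a)$ there, which is (S2). On $[0,1/N)$ only the empty word contributes, which gives (S3) and (S5). In (S6) both sides vanish.

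It remains to check (S4). For $t<\theta$ it holds because $F_\Theta(t)=0$ and $|\Phi_k|\le1$. For $t\ge\theta\ge\omega$, either $\varphi(t)=0$ or $t$ lies in some $I_z$. In the second case $P(\boldsymbol\xi(z))\ne0$ by Lemma 3.2. Hence $P(\boldsymbol\xi(z))^2-1\ge0$ and $\mathbf c\,\varphi(t)\ge0$.

**Proof of (3).** Let $\theta<\omega$, fix a word $z$ as in Lemma 3.2, and consider an $\varepsilon$-solution. Chaining the constraints (S1) gives
$$\int\|\Phi(t)-\Psi(t/N)\|_1\,dt=O(\varepsilon).$$
For a word $z'$, put $Y(z')=\int_{I_{z'}}\Phi$. Since $I_{az'}=(a+I_{z'})/N$, integrating (S2) yields
$$\Lambda\,Y(az')=\frac1N M_a\int_{I_{z'}}\Psi(t/N)\,dt+O(\varepsilon)=\frac1N M_a\,Y(z')+O(\varepsilon).$$
Let $\zeta=\int_0^{1/N}\Phi_1$. By (S3), $Y(\emptyset)=\zeta\langle\boldsymbol\xi(\emptyset)\rangle+O(\varepsilon)$. Induction along the fixed word $z$, using (3), gives
$$\mathbf c\,Y(z)=\zeta(\Lambda N)^{-|z|}\big(P(\boldsymbol\xi(z))^2-1\big)+O(\varepsilon)=-\zeta(\Lambda N)^{-|z|}+O(\varepsilon).$$
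On $I_z\subset[\theta,1)$ we have $F_\Theta=1$, so (S4) gives $\mathbf c\,Y(z)\ge-\varepsilon$. Therefore $\zeta\le O(\varepsilon)$.

Since $\Phi_1\ge-\varepsilon$ on $[0,1/N)$, the integral of $\Phi_1$ over $[\frac1{3N},\frac2{3N})$ is also at most $O(\varepsilon)$. By (S5), so is the integral of $1-F_g$ over this interval. The interval lies to the left of $\frac12$, so monotonicity gives $1-F_g(\frac12)=O(\varepsilon)$. Finally, (S6) at $t=0$ gives $F_g(0)\ge1-O(\varepsilon)$. ∎

## Appendix B Supplementary Materials for Results in Section 4

### B.1 Proof of Lemma 4.3

**Step 1: Rewriting the linear constraints.** Add a variable $o$ with ceiling $0$, so that $F_o=H$. For a constraint (L), let $c=\sum_{k\ge1}c_k$ and $Q=1+\sum_{k\ge0}|c_k|$. Take an integer $G$ larger than $|l|$, $|r|$ and all $|b_k|+1$. Then (L) is equivalent to the following inequality for all real $t$:
$$\sum_{k\ge1}c_kF_{v_k}(t-b_k)+(c_0+Q)H(t+G)-QH(t-l)+QH(t-r)-(c_0+Q+c)H(t-G)\ge0.$$
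Indeed, the left side equals that of (L) on $[l,r)$, is positive on the rest of $[-G,G)$, and vanishes elsewhere. Its coefficients sum to zero. Repeating terms according to their multiplicities, it takes the form
$$\sum_{(v,b)\in\mathcal P}F_v(t-b)\ \ge\sum_{(v,b)\in\mathcal N}F_v(t-b)\qquad\text{for all }t,\tag{6}$$
where $\mathcal P$ and $\mathcal N$ are nonempty lists of equal length.

**Step 2: The scheme.** We write $s$ for the entry $(s,0)$ and separate the lists of a mix by vertical bars.

- For each variable $v$, create a test $\{v^+,v^-,v^0\}$ with ceilings $e_v,0,0$, and the mix $[v^+\mid v^-]$.
- For each constraint (6), create the mix whose first list has the entries $(v^+,b)$ for $(v,b)\in\mathcal P$, and whose second list has the entries $(v^-,-b)$ for $(v,b)\in\mathcal N$.
- For each constraint (D), create a new test $\{s_1,s_2,s_3\}$ with ceilings $1,1,0$, and the four mixes
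$$[s_1,s_1\mid o^-,v^-],\qquad[s_2,s_2\mid o^-,v^-],\qquad[v'^+\mid s_3],\qquad[v^+\mid v^+\mid v'^-].$$

The target slot is $s_*=g^-$.

**Step 3: Proof of (a).** Give $v^+,v^-,v^0$ the laws of $X_v,-X_v,0$. For each constraint (D), give $s_1$ and $s_2$ the equal mixture of $\delta_0$ and the law of $X_v$, and give $s_3$ the law of $-X_{v'}$.

The mix of (6) is satisfied by the quantile coupling, since (6) is a stochastic dominance relation. Every other two-list mix is satisfied by a pair $(U,-U)$. Each three-list mix is satisfied by $(X_v,X_v,-2X_v)$.

Consider the test of a variable $v$. If $t_3\le0$, its third term is $1$. Otherwise $t_1<-t_2$, and then $\Pr(X_v\ge t_1)+\Pr(X_v\le-t_2)\ge1$.

Consider the test of a constraint (D). If $t_1\le0$ or $t_2\le0$, the corresponding term is $1$. Otherwise $\bar\mu_{s_h}(t_h)\ge\frac12(1-F_v(t_h))$ for $h=1,2$, and concavity gives
$$\bar\mu_{s_3}(t_3)\ge F_{v'}(t_1+t_2)=F_v\Big(\frac{t_1+t_2}2\Big)\ge\frac{F_v(t_1)+F_v(t_2)}2.$$
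So the three terms sum to at least $1$.

**Step 4: Proof of (b).** Take an $\varepsilon$-solution of the scheme. Apply the test of $v$ at $(t+\delta,-t-2\delta,\delta)$ with $\delta>0$. The third term is $0$, and letting $\delta\downarrow0$ gives $\bar\mu_{v^-}(-t)\ge\mu_{v^+}((-\infty,t])-\varepsilon$. The mix $[v^+\mid v^-]$ gives the reverse inequality, up to $\varepsilon$.

Define $F_v(t)=\mu_{v^+}((-\infty,t])$ for $t\ge0$, and $F_v(t)=0$ for $t<0$. This is the distribution function of a law on $[0,e_v]$. Since $\bar\mu_{v^-}(-t)=0$ for $t<0$, we obtain, for all $t$,
$$\big|F_v(t)-\mu_{v^+}((-\infty,t])\big|\le\varepsilon,\qquad\big|F_v(t)-\bar\mu_{v^-}(-t)\big|\le\varepsilon.\tag{7}$$
In particular $F_g(0)\le\bar\mu_{s_*}(0)+\varepsilon$. By (4) and (7), each inequality (6) holds up to $O(\varepsilon)$, and hence so does each (L).

Now consider a constraint (D), and let $t\ge0$ and $\delta>0$. By (4) and (7), its two-list mixes give
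$$\bar\mu_{s_h}(t+\delta)\le\tfrac12(1-F_v(t))+O(\varepsilon)\quad(h=1,2),\qquad\bar\mu_{s_3}(-2t-2\delta)\le F_{v'}(2t+2\delta)+O(\varepsilon).$$
Apply the test at $(t+\delta,t+\delta,-2t-2\delta)$ and let $\delta\downarrow0$. This yields $F_{v'}(2t)\ge F_v(t)-O(\varepsilon)$.

All supports are bounded, so (7) and the three-list mix give
$$\int_0^2\big(F_{v'}(t)-F_v(t/2)\big)\,dt=2\,\mathbb EX_v-\mathbb EX_{v'}\le O(\varepsilon).$$
The integrand is at least $-O(\varepsilon)$ and vanishes outside $[0,2]$. Its absolute value therefore has integral $O(\varepsilon)$. ∎

### B.2 Proof of Lemma 4.4

Consider the rational affine space of real vectors with $\sum_hC_{j,h}=1$ for all $j$. The conditions $C_{j,h}>\frac14$ define a nonempty relatively open subset of it. On this subset, a relation $\sum n_{j,h}C_{j,h}=1$ requires $\sum n_{j,h}\le3$, so only finitely many relations can occur.

A relation holds on the whole affine space exactly when $n_{j,h}=n_j$ is independent of $h$ and $\sum_jn_j=1$. These are the relations allowed in the statement. Every other relation holds only on a proper, possibly empty, affine subspace. Choose a rational point of the open subset outside these subspaces, and clear denominators. ∎

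### B.3 Proof of Theorem 4.1

Take the scheme of Lemma 4.3 and the game of Section 4.2.

**Step 0: Basic properties of the game.** By (5), $0<p_i<X^B$ and $X^A<X^B$. On an anchor, $X^B-p_i\ge X^A$. On a battlefield of slot $s_\circ$, $X^A+p_i\ge X^B$. Thus (1) holds.

The ceiling $e_v$ affects only the anchor of $v^+$, whose pre-allocation is $K^BC_{v^+}-K^AZ^A+e_v$. The constant $R$ can be chosen independently of the ceilings. This proves the last paragraph of the theorem.

Say that A *covers* $i$ if $u_i\ge-4$. Covering $i$ costs at least $K^AL_i-R\ge L_i(K^A-R)$. By the choice of $K^A$,
$$\sum_{i\text{ covered}}L_i\le Z^A.\tag{8}$$
Call $\mathbf x$ *regular* if equality holds. By Lemma 4.4, a regular $\mathbf x$ covers exactly one battlefield on each side of a single A-group. Its budget constraint then gives $\sum_{i\text{ covered}}(u_i+b_i)\le0$. Also, on the anchor of $s$, every feasible $\mathbf x$ has $u_i\le e_s\le1$.

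Say that B *enters* $i$ if $y_i\ge p_i$. He earns nothing on the battlefields that he does not enter. Entering $i$ costs at least $w_i(K^B-X^A-R)$. By the choice of $K^B$,
$$\sum_{i\text{ entered}}w_i\le Z^B.\tag{9}$$
If equality holds, B enters exactly one battlefield in each slot of a single B-group, and $\sum_{i\text{ entered}}t_i\le0$.

**Step 1: Player B guarantees $\gamma$.** For each battlefield $i$, define an allocation $\mathbf y^{(i)}$ as follows. It takes position $-4$ on $i$. If $s(i)\ne s_\circ$, it also takes position $2$ on the anchors of the other two slots in the test of $s(i)$. It allocates zero elsewhere. This allocation is feasible and always wins those anchors, so
$$\Pi^B(\mathbf x,\mathbf y^{(i)})\ge Z^B-w_i\mathbf 1\{\mathbf x\text{ covers }i\}.\tag{10}$$
Let $\sigma^*$ play $\mathbf y^{(i)}$ with probability $\rho L_i/(Z^Aw_i)$. These probabilities sum to one, because
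$$\sum_i\frac{L_i}{w_i}=\sum_j\ell_j\sum_hL_{j,h}=\frac{Z^A}\rho.$$
By (8) and (10),
$$\Pi^B(\mathbf x,\sigma^*)\ge Z^B-\frac\rho{Z^A}\sum_{i\text{ covered}}L_i\ \ge\ \gamma+\frac{\rho}{Z^A}\mathbf 1\{\mathbf x\text{ is not regular}\}.\tag{11}$$
In particular $\overline v\le v_0$.

**Step 2: From a solution to strategies of A.** Suppose that the system has a solution, and let $(\mu_s)$ be the solution of the scheme from Lemma 4.3(a). For $\eta\in[0,1]$, define a strategy $\sigma_\eta$. It picks A-group $j$ with probability $\rho\ell_j$, and then selects one battlefield on each side, with a position, as follows.

- *In a mix*, draw $(U_h)$ as in (M). Given $U_h$, draw an entry $(s,b)$ of $\mathcal L_h$ according to its conditional probability in the mixture $\mu_{\mathcal L_h}$. The entry is then uniform on the list, and given the entry, $U_h-b$ has law $\mu_s$. Select uniformly one battlefield of this entry, and take position $U_h-b$ there.
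- *In the ceiling group of $s$*, select the anchor and take a position with law $\mu_s$.
- *In the target group*, draw $Y\sim\mu_{s_*}$. Take position $\eta-Y$ on a uniformly selected battlefield of the first side, and $Y-\eta$ on one of the second side.

All other battlefields receive zero. All selected positions are at least $-5$, so the allocations are nonnegative. In each case $\sum(u_i+b_i)\le0$ over the selected battlefields, so the budget is respected.

Battlefield $i$ is selected with probability $\rho/w_i$. Given that it is selected, the position has law $\mu_{s(i)}$, unless $i$ belongs to the target group.

Fix an allocation $\mathbf y$ of B. If (9) is strict, then $\Pi^B(\sigma_\eta,\mathbf y)\le Z^B-1<\gamma$. Otherwise
$$\Pi^B(\sigma_\eta,\mathbf y)\le Z^B-\rho\sum_{i\text{ entered}}a_i,\tag{12}$$
where $a_i=\Pr(u_i>t_i)+\alpha\Pr(u_i=t_i)$, computed conditionally on $i$ being selected. There are two cases.

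*Case 1: B enters a single battlefield $i$ of slot $s_\circ$.* Then $t_i\le0$. Since $Y$ has the law of $-X_g$, we get $a_i=1$ whenever $\eta>0$. We also get $a_i=1$ for $\eta=0$ if $F_g(0)=0$.

*Case 2: B enters three battlefields in the slots $s_1,s_2,s_3$ of a test*, at positions with $t_1+t_2+t_3\le0$. Apply (T) at $(t_1+\delta,t_2+\delta,t_3-2\delta)$ and at $(t_1+\delta,t_2-2\delta,t_3+\delta)$. Averaging and letting $\delta\downarrow0$ gives
$$\mu_{s_1}((t_1,\infty))+\sum_{h=2,3}\Big(\mu_{s_h}((t_h,\infty))+\tfrac12\mu_{s_h}(\{t_h\})\Big)\ge1.\tag{13}$$
Since $\alpha\ge\frac12$, this shows that $\sum a_i\ge1$ when $\eta=0$.

For $\eta>0$, at most one of the three battlefields belongs to the target group, because its slot must be $s_*$. If there is one, number it first. Its term in (12) is at least $\mu_{s_1}((t_1+\eta,\infty))$, which tends to $\mu_{s_1}((t_1,\infty))$ as $\eta\downarrow0$. So (13) gives $\liminf_{\eta\downarrow0}\sum a_i\ge1$.

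If $F_g(0)=0$, we have shown that $\Pi^B(\sigma_0,\mathbf y)\le\gamma$ for all $\mathbf y$. Together with (11), this makes $(\sigma_0,\sigma^*)$ a Nash equilibrium, which proves part (2).

For an arbitrary solution, we have shown that $\limsup_{\eta\downarrow0}\Pi^B(\sigma_\eta,\mathbf y)\le\gamma$ for all $\mathbf y$. Payoffs are bounded, so Fatou's lemma gives $\limsup_{k\to\infty}\Pi^B(\sigma_{1/k},\sigma^B)\le\gamma$ for every mixed strategy $\sigma^B$. Hence $\overline v\ge v_0$, which completes part (1).

**Step 3: From a strategy of A to an approximate solution.** Suppose that $\underline v\ge v_0$. For small $\varepsilon>0$, take a strategy $\sigma$ of A with
$$\Pi^B(\sigma,\mathbf y)\le\gamma+\varepsilon\quad\text{for all }\mathbf y.\tag{14}$$
All probabilities below refer to $\sigma$. By (11), $\mathbf x$ is regular with probability $1-O(\varepsilon)$.

*Masses.* Let $\pi_i$ be the probability that $\mathbf x$ is regular and covers $i$. Let $\pi^j$ be the probability that it is regular and uses group $j$. On each side of group $j$, the $\pi_i$ sum to $\pi^j$.

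By (10) and (14), $\pi_i\ge\rho/w_i-O(\varepsilon)$, and hence $\pi^j\ge\rho\ell_j-O(\varepsilon)$. Since $\sum_j\pi^j\le1=\sum_j\rho\ell_j$, these lower bounds are tight up to $O(\varepsilon)$:
$$\pi^j=\rho\ell_j+O(\varepsilon),\qquad\pi_i=\rho/w_i+O(\varepsilon).\tag{15}$$

*Laws.* Let $\nu_i$ be the law of $u_i$ given that $\mathbf x$ is regular and covers $i$. It is supported in $[-4,X^A]$. For $s\in S$, define
$$\bar\mu_s(t)=\min_{i:\,s(i)=s}\bar\nu_i(t).$$
This function is nonincreasing and left-continuous. It equals $1$ for $t\le-4$, and the anchor of $s$ makes it $0$ for $t>e_s$. So it defines a law $\mu_s$ on $[-4,e_s]$.

*Tests.* Let $\{s_1,s_2,s_3\}$ be a test and let $t_1+t_2+t_3\le0$. If some $t_h\le-4$, then (T) is immediate. Otherwise choose $i_h$ attaining the minimum that defines $\bar\mu_{s_h}(t_h)$, and let B take position $t_h$ on $i_h$ and allocate zero elsewhere. This is feasible.

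Player B wins $i_h$ unless $u_{i_h}\ge t_h$. By (15), that event has probability $(\rho/w_{i_h})\,\bar\mu_{s_h}(t_h)+O(\varepsilon)$. Hence (14) gives
$$Z^B-\rho+\varepsilon\ \ge\ Z^B-\rho\sum_h\bar\mu_{s_h}(t_h)-O(\varepsilon),$$
which is (T) up to $O(\varepsilon)$.

*Mixes.* Condition on $\mathbf x$ being regular and using the mix $j$. Let $U_h=u_i+b_i$, where $i$ is the covered battlefield on side $h$. Then $\sum_hU_h\le0$. By (15), for all $t$,
$$\Pr(U_h\ge t)=\sum_{i\text{ on side }h}\frac{\pi_i}{\pi^j}\,\bar\nu_i(t-b_i)\ \ge\sum_{i\text{ on side }h}\frac{\bar\mu_{s(i)}(t-b_i)}{\ell_jw_i}-O(\varepsilon)=\bar\mu_{\mathcal L_h}(t)-O(\varepsilon).\tag{16}$$
For a two-list mix, $U_2\ge-t$ implies $U_1\le t$. So (16) gives (4) up to $O(\varepsilon)$.

For a three-list mix, all supports lie in a fixed bounded interval. So (16) shows that the mean of $\mu_{\mathcal L_h}$ is at most $\mathbb EU_h+O(\varepsilon)$, and the three means sum to at most $O(\varepsilon)$. Thus $(\mu_s)$ is an $O(\varepsilon)$-solution of the scheme.

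*Target.* Assume that $\alpha<1$. Let B put his whole budget on a battlefield $i$ of slot $s_\circ$, which gives him position $0$. By (14) and (15),
$$\nu_i((0,\infty))+\alpha\,\nu_i(\{0\})\ge1-O(\varepsilon).$$
Hence $(1-\alpha)\,\nu_i((-\infty,0])=O(\varepsilon)$ for every such $i$.

Define $U_1,U_2$ for the target group as for a mix. Then $U_1>0$ with probability $1-O(\varepsilon)$. Since $U_1+U_2\le0$, we get $\Pr(U_2\ge0)=O(\varepsilon)$. Inequality (16) also holds for the second side of this group, and it gives $\bar\mu_{s_*}(0)=O(\varepsilon)$.

Lemma 4.3(b) now provides an $O(\varepsilon)$-solution of the system, with $F_g(0)=O(\varepsilon)$ when $\alpha<1$. Since $\varepsilon$ can be taken arbitrarily small, this proves part (3). ∎
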